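\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Conformal dimension and projective rigidity\\ of the Aldous--Kendall random metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Aldous--Kendall metric $T$ on $\R^d$ measures travel times in a scale-invariant Poisson network of straight roads, governed by an exponent $\gamma>d$. We determine its quasisymmetric geometry in every dimension $d\geq2$. First, its conformal dimension is almost surely $\max\{d,(\gamma-1)/(\gamma-d)\}$. There is thus a phase transition at $\gamma=d+1$, below which the conformal dimension lies strictly between the topological and the Hausdorff dimensions. Second, we prove a Liouville theorem: every quasiconformal map between open subsets of two such spaces is a projective transformation that matches their roads. As a consequence, the abstract metric space determines its Euclidean embedding, its roads and their speed limits.
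\end{abstract}

\noindent\emph{MSC:} 60D05, 30L10, 28A78.\\
\emph{Keywords:} Random geometry, Poisson roads, conformal dimension, quasiconformal rigidity.

\section*{Introduction and main results}

This paper is about the geometry that remains of the Aldous--Kendall random metric when its Euclidean coordinates are forgotten, and when distances are only known up to a bounded distortion of their ratios. Fix $d\geq2$ and $\gamma>d$. Let $\mu_d$ be the invariant measure on the space $\LL_d$ of affine lines of $\R^d$, and let $\Pi$ be a Poisson process on $\LL_d\times(0,\infty)$ whose intensity is a multiple of $\mu_d\otimes v^{-\gamma}\mathrm{d}v$. An atom $(\ell,v)$ is a \emph{road} with speed limit $v$. Following a proposal of Aldous \cite{aldous}, Kendall \cite{kendall} showed that the least time $T(x,y)$ needed to drive from $x$ to $y$ defines a geodesic metric on $\R^d$, and Kahn \cite{kahn} showed that its geodesics form a scale-invariant random spatial network. Blanc \cite{blanc} proved that $(\R^d,T)$, which has the Euclidean topology, has Hausdorff dimension $(\gamma-1)d/(\gamma-d)$. Its geodesics have since been studied in \cite{bck,bgh}, mostly in the plane.

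How much of this excess dimension can be removed by deforming the metric? A homeomorphism $f:(X,T)\to(X',T')$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{T'(f(x),f(y))}{T'(f(x),f(z))}\leq\eta\left(\frac{T(x,y)}{T(x,z)}\right)\quad\text{for all distinct $x,y,z\in X$.}
\]
The \emph{conformal dimension} of $X$, introduced by Pansu \cite{pansu}, is the infimum of the Hausdorff dimensions of its quasisymmetric images. It lies between the topological and the Hausdorff dimensions of $X$.

\begin{thm}\label{thm:cdim}
Almost surely, the space $(\R^d,T)$ and all its non-empty open subsets have conformal dimension
\[
\max\left\{d,\frac{\gamma-1}{\gamma-d}\right\}=
\begin{cases}
\dfrac{\gamma-1}{\gamma-d}&\text{if $d<\gamma<d+1$,}\\[2mm]
d&\text{if $\gamma\geq d+1$.}
\end{cases}
\]
\end{thm}

For comparison, the conformal dimension of the graph of Brownian motion is its Hausdorff dimension \cite{bhl}, while Miller and Tian proved that those of the Brownian sphere and of the Brownian tree are their topological dimensions \cite{mtsphere,mttree}. For fractal percolation, it is shown in \cite{rs} to be smaller than the Hausdorff dimension. When $\gamma<d+1$, Theorem \ref{thm:cdim} gives an explicit value that differs from both trivial bounds. The obstruction comes from the large number of small disjoint balls that are lined up along each road (see the opening of Section \ref{sec:cdim}).

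Next, we ask which deformations take one such space to another. For a homeomorphism $f:U\to U'$ between open subsets of $(\R^d,T)$ and $(\R^{d'},T')$, the \emph{dilatation} at $x\in U$ is
\[
H_f(x)=\limsup_{t\to0^+}\frac{\sup\{T'(f(x),f(y)):y\in U,\ T(x,y)\leq t\}}{\inf\{T'(f(x),f(z)):z\in U,\ T(x,z)\geq t\}}.
\]
The map is \emph{quasiconformal} if $H_f$ is bounded, as is the case for isometries, bi-Lipschitz maps and quasisymmetric maps. We will only need $H_f$ to be finite. In Section \ref{sec:prelim} we define, for each $(d,\gamma)$, a set of \emph{generic} road configurations, which has probability one. The following result holds for all pairs of generic configurations, hence almost surely under any coupling.

\begin{thm}\label{thm:proj}
Let $\Pi$ and $\Pi'$ be generic, with parameters $(d,\gamma)$ and $(d',\gamma')$ and metrics $T$ and $T'$. Let $f:U\to U'$ be a homeomorphism between non-empty open sets such that $H_f(x)<\infty$ for all $x\in U$. Then:
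\begin{enumerate}
\item we have $d=d'$ and $\gamma=\gamma'$;
\item $f$ is the restriction of a projective transformation, which maps the lines of $\Pi$ that meet $U$ bijectively onto the lines of $\Pi'$ that meet $U'$;
\item the following are equivalent: {\rm(a)} $H_f$ is locally bounded; {\rm(b)} for each compact subset of $U$, the ratio between the speed of a road that meets it and the speed of its image is bounded away from $0$ and $\infty$; {\rm(c)} $f$ is locally bi-Lipschitz for $T$ and $T'$.
\end{enumerate}
\end{thm}

The group is the right one: every projective transformation occurs under a suitable coupling (Remark \ref{rem:sharp}). If $U=\R^d$, then $f$ is affine.

One of the motivations of \cite{blanc}, stated in its Remark 3, was to recover the roads from the measured metric space. There, speed limits are recovered by comparing $T$ with the Euclidean distance, which presupposes the embedding. In the plane, Blanc, Curien and Kahn \cite{bck} later identified the union of the roads with the union of the interiors of geodesics. Our last result shows that in every dimension, the metric alone determines the whole model.

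\begin{thm}\label{thm:recover}
Let $\Pi$ and $\Pi'$ be generic.
\begin{enumerate}
\item Every isometry from a non-empty open subset $U$ of $(\R^d,T)$ onto an open subset of $(\R^{d'},T')$ is the restriction of a Euclidean isometry, and it preserves the roads that meet $U$ and their speeds. In particular, the abstract metric space $(\R^d,T)$ determines the Euclidean distance, the Lebesgue measure, and $\Pi$ up to a Euclidean isometry.
\item If $\Pi'=\Pi$, then every map $f$ as in Theorem \ref{thm:proj} is the identity.
\item If $\Pi$ and $\Pi'$ are sampled independently, then almost surely there is no such map.
\end{enumerate}
\end{thm}

The first item is the counterpart of the theorem of Miller and Sheffield \cite{ms} that the Brownian sphere determines its conformal structure. The other two are local, quasiconformal counterparts of the quasisymmetric rigidity of the Brownian sphere, due to Miller and Tian \cite{mtrigid}.

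\paragraph{Organisation of the paper.}
Section \ref{sec:prelim} collects the known results that we use, and defines generic configurations. Theorem \ref{thm:cdim} is proved in Section \ref{sec:cdim}, and Theorems \ref{thm:proj} and \ref{thm:recover} in Section \ref{sec:rigid}. These two sections are independent of each other. Section \ref{sec:disc} lists some questions, and two probabilistic estimates are proved in the Appendix.

\section{Preliminaries on Kendall's metric}\label{sec:prelim}

\subsection{The model and known estimates}

We set
\[
a=\frac{\gamma-d}{\gamma-1}\in(0,1)\qquad\text{and}\qquad\kappa=\frac1a-1,
\]
so that $(1-a)(\gamma-1)=d-1$ and $a\kappa=1-a$. We write $\Bb(x,r)$ for closed Euclidean balls, $\Gb(x,t)$ for closed $T$-balls, and $\lambda$ for the Lebesgue measure. We often identify a road with its line. The intensity of $\Pi$ is normalised so that the number of roads of speed at least $v$ hitting a ball of radius $r$ has mean $r^{d-1}v^{-(\gamma-1)}$. The union of the roads of speed at least $v$ is denoted by $\cL_v$.

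\paragraph{The metric.}
Let $V(x)$ be the largest speed of a road through $x$, or $0$ if there is none. A \emph{$\Pi$-path} is an absolutely continuous path $\xi$ with $|\dot\xi|\leq V(\xi)$ almost everywhere, and $T(x,y)$ is the least duration of a $\Pi$-path from $x$ to $y$. The law of $\Pi$ is invariant under translations, and under the scaling that multiplies lengths by $r$ and speeds by $r^{1-a}$, hence times by $r^a$. Put
\[
V^x_r=\max_{\Bb(x,r)}V\qquad\text{and}\qquad W(x,t)=\max_{\Gb(x,t)}V.
\]
Geodesics of length at most $t$ from $x$ stay in $\Gb(x,t)$. Moreover, if $V^x_r<r/t$, then $\Gb(x,t)\subset\Bb(x,r)$. Therefore
\begin{equation}\label{eq:basic}
\Gb(x,t)\subset\Bb\big(x,tW(x,t)\big)\qquad\text{and}\qquad V^x_r\geq\min\{W(x,t),r/t\}.
\end{equation}
The following holds almost surely \cite{kendall,kahn,blanc}.
\begin{itemize}
\item[(B)] The roads are dense in $\LL_d$, and for each $v>0$, finitely many roads of speed at least $v$ hit any bounded set. The metric $T$ is geodesic, it induces the Euclidean topology, and its closed balls are compact.
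\end{itemize}
In particular, $W(x,t)$ is bounded for $x$ in a bounded set and $t\leq1$.

\paragraph{Three results from \cite{blanc}.}
The first is \cite[Proposition 1.3]{blanc}, which gives the following almost surely.
\begin{itemize}
\item[(H)] For every $R$ and $\beta\in(0,a)$, there is $C$ such that $T(x,y)\leq C|x-y|^\beta$ on $\Bb(0,R)$.
\end{itemize}
The second is the multiscale lemma \cite[Lemma 2.1]{blanc}, which originates in \cite{kahn}. For decreasing positive sequences $(\rho_i)$ and $(u_i)$,
\begin{equation}\label{eq:multi}
\PP\left(V^x_{\rho_i}\geq u_i\text{ for }1\leq i\leq n\right)\leq\sum_{\mathcal P}\ \prod_{[i,j]\in\mathcal P}\PP\left(V^x_{\rho_j}\geq u_i\right),
\end{equation}
where $\mathcal P$ ranges over the $2^{n-1}$ partitions of $\{1,\ldots,n\}$ into intervals.

The third is \cite[Proposition 3.1]{blanc}. Let $s_*=1+(d-1)/a$. Given that some road of speed at least $v_0$ hits $\Bb(0,R)$, pick one such road $(\ell,v)$ uniformly, and pick $X$ uniformly on $\ell\cap\Bb(0,R)$. Then $\lambda(\Gb(X,t))/(vt^{s_*})$ converges in probability, as $t\to0$, to a constant $\Theta=\Theta(d,\gamma)>0$. A diagonal extraction gives a deterministic sequence $t_n^*\to0$ such that the convergence is almost sure along $(ct_n^*)$, for all rational $c,R,v_0>0$. We fix one such sequence for each $(d,\gamma)$. By Fubini's theorem and monotonicity in $c$, the following holds almost surely.
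\begin{itemize}
\item[(V)] For every road $(\ell,v)$, almost every $x\in\ell$ and every $c>0$, we have $\lambda(\Gb(x,ct_n^*))\sim\Theta v(ct_n^*)^{s_*}$.
\end{itemize}

\subsection{Generic configurations}

Set $L=3\gamma$. A configuration is \emph{generic} if it satisfies (B), (H), (V) and the following three properties, for every $R>0$.
\begin{itemize}
\item[(S)] For each $\varepsilon>0$ there is $K$ such that, for all small $r$, no ball $\Bb(x,r)$ with $|x|\leq R$ is hit by more than $K$ roads of speed at least $r^{1-a-\varepsilon}$.
\item[(I)] For all small $v$, each ball $\Bb(x,v^L)$ with $|x|\leq R$ is hit by at most one road of speed at least $v$ if $d\geq3$, and by at most two if $d=2$. If $d=2$, any two roads of speed at least $v$ that hit $\Bb(0,R)$ cross at an angle at least $v^L$.
\item[(P)] If the roads that a projective transformation $g$ maps to roads are dense in a non-empty open subset of $\LL_d$, then $g$ is the identity.
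\end{itemize}

\begin{lem}\label{lem:generic}
Almost surely, $\Pi$ is generic. If $\Pi'$ is an independent process of roads in $\R^d$, then almost surely no projective transformation maps infinitely many roads of $\Pi$ to roads of $\Pi'$.
\end{lem}

The proof consists of first moment bounds and is given in the Appendix. From now on, all configurations are generic. In deterministic arguments, constants may depend on the configuration, and \emph{all $o(1)$ terms are uniform over points in a bounded set}.

\begin{lem}\label{lem:sandwich}
For each $R$, there are functions $r(t)=t^{1/a+o(1)}$ and $\tau(t)=t^{1+o(1)}$ with the following property. For all small $t$ and all $x\in\Bb(0,R)$, there is a point $z$ such that
\[
\Gb(z,\tau(t))\subset\Bb(x,r(t))\subset\Gb(x,t).
\]
Consequently, $W(x,t)\geq t^{\kappa+o(1)}$, and the largest Euclidean ball contained in $\Gb(x,t)$ has radius $t^{1/a+o(1)}$.
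\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and let $r=t^{(1+\varepsilon)/a}$. For small $t$, (H) gives $\Bb(x,r)\subset\Gb(x,t)$. By (S), at most $K$ roads of speed at least $r^{1-a-\varepsilon}$ hit $\Bb(x,r)$. Comparing volumes, we find a ball $\Bb(z,cr)\subset\Bb(x,r)$ that avoids them, with $c=c(K,d)>0$. Then $\Gb(z,cr^{a+\varepsilon})\subset\Bb(z,cr)$. The first assertion follows by letting $\varepsilon$ tend to $0$ slowly with $t$.

By \eqref{eq:basic}, we get $W(x,t)\geq r(t)/t$. Finally, every Euclidean ball of radius $r(t^{1-\varepsilon})$ in a bounded region has $T$-diameter at least $t^{1-\varepsilon+o(1)}>2t$, so it does not fit in $\Gb(x,t)$.
\end{proof}

\subsection{Quasisymmetric maps}

The inverse of a quasisymmetric map is quasisymmetric, and on a connected space one can take $\eta(u)=C\max\{u^C,u^{1/C}\}$ for some $C\geq1$; see \cite[Chapters 10 and 11]{heinonen}. In that case, let $E$ be a bounded set and $y\neq z\in E$. Comparing the pair $(y,z)$ with the pairs $(y,w)$, $w\in E$, gives
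\begin{equation}\label{eq:qs}
\frac{T'(f(y),f(z))}{\diam_{T'}f(E)}\geq\frac1{2C}\left(\frac{T(y,z)}{\diam_TE}\right)^C.
\end{equation}
The same holds for $f^{-1}$. In particular, $f$ and $f^{-1}$ are H\"older continuous on compact sets. We say that a metric $D$ is quasisymmetric to $T$ if the identity map is quasisymmetric.

\section{Conformal dimension}\label{sec:cdim}

In this section we prove that the conformal dimension is $\max\{d,1/a\}$. The exponent $1/a$ arises as follows. A typical $T$-ball of radius $t$ has Euclidean size $t^{1/a}$, so about $t^{-1/a}$ disjoint such balls fit next to a unit segment of a road of speed $1$. But only $1/t$ steps of $T$-length $t$ are needed to travel along this segment. In a quasisymmetric metric, these steps still have length at least of order $t$ on average, and each of the balls is comparable to the step next to it. The sum of the $p$-th powers of their diameters is thus at least of order $t^{p-1/a}$. The lower bound iterates this observation, and the upper bound shows that there is no other obstruction.

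\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $U$ be an open Euclidean ball, and let $D$ be a metric on $U$ that is quasisymmetric to $T$. Then $\dim_H(U,D)\geq\max\{d,1/a\}$.
\end{prop}

\begin{proof}
Hausdorff dimension is at least topological dimension \cite[Chapter VII]{hw}, which gives the bound $d$. For the other bound, we build a measure adapted to $D$ on a Cantor set, as is usual in this subject (see, e.g., \cite{bt}).

Fix $p\in(1,1/a)$, $\delta>0$, and a compact set $U_0\subset U$ with non-empty interior. We only consider $T$-balls contained in $U_0$, and write $\Delta(x,t)=\diam_D\Gb(x,t)$. By H\"older continuity, there is $c>0$ such that $\Delta(x,t)\leq t^c$ for all small $t$.

\smallskip\noindent\textsc{One step.} We claim that there is $\hat t=t^{1+\delta+o(1)}$ such that, for all small $t$, each ball $\Gb(x,t)$ contains finitely many balls $\Gb(z_i,\hat t)$, at $T$-distance at least $\hat t$ from one another, with
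\begin{equation}\label{eq:step}
\sum_i\Delta(z_i,\hat t)^p\geq\Delta(x,t)^p.
\end{equation}
Write $\tau=\tau(t/2)$. Lemma \ref{lem:sandwich} gives $z$ with $\Gb(z,\tau)\subset\Bb(x,r(t/2))\subset\Gb(x,t/2)$, and a road of speed $v\geq t^{\kappa+o(1)}$ through some $y\in\Gb(z,\tau/2)$. Follow this road from $y$ to the first point $y'$ with $T(z,y')=\tau$. Then $[y,y']\subset\Bb(x,r(t/2))$ and $T(y,y')\geq\tau/2$. By \eqref{eq:qs}, we have $D(y,y')\geq t^{o(1)}\Delta(x,t)$.

Let $s=t^{1+\delta}$. Place points $y_0=y,y_1,\ldots,y_{N-1}$ on $[y,y']$ with Euclidean spacing $3r(s)$, with $N$ as large as possible, and set $h=\lfloor vs/(3r(s))\rfloor$. Then
\[
N\leq t^{-\delta/a+o(1)}\qquad\text{and}\qquad h\geq t^{-\delta\kappa+o(1)}.
\]
Since $T(y,y')>s$, we have $|y-y'|>vs$, and so $N>h$. For each residue class modulo $h$, every point of $[y,y']$ is within Euclidean distance $vs$ of some $y_i$ with $i$ in this class. The corresponding balls $\Gb(y_i,s)$ thus cover the connected set $[y,y']$, and their $D$-diameters add up to at least $D(y,y')$. Summing over the classes and using Jensen's inequality, we obtain
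\begin{equation}\label{eq:jensen}
\sum_i\Delta(y_i,s)^p\geq N^{1-p}h^pD(y,y')^p\geq t^{-\delta(1/a-p)+o(1)}\Delta(x,t)^p.
\end{equation}
Now choose $z_i$ with $\Gb(z_i,\tau(s))\subset\Bb(y_i,r(s))\subset\Gb(y_i,s)\subset\Gb(x,t)$, and put $\hat t=\tau(s)/2$. The balls $\Bb(y_i,r(s))$ are disjoint, which gives the required separation. By \eqref{eq:qs}, we have $\Delta(z_i,\hat t)\geq t^{o(1)}\Delta(y_i,s)$. Since $p<1/a$, \eqref{eq:jensen} implies \eqref{eq:step} for small $t$.

\smallskip\noindent\textsc{Iteration.} Start from a small ball and iterate the claim. We obtain generations of balls with radii $t_n\to0$, where $t_{n+1}\geq t_n^{1+2\delta}$, which decrease to a compact set $\mathcal C$. Give mass $1$ to the first ball, and share the mass of each ball among its children in proportion to $\Delta^p$. By \eqref{eq:step}, the resulting probability measure $\nu$ on $\mathcal C$ gives mass $O(\Delta^p)$ to each ball of the construction. In particular, it has no atoms.

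Let $E\subset\mathcal C$ have at least two points, and let $\Gb(x,t_n)$ be the last ball of the construction that contains it. Then $E$ meets two children of this ball, so \eqref{eq:qs} gives
\[
\diam_DE\geq c'\,t_n^{2C\delta}\Delta(x,t_n)\geq c'\Delta(x,t_n)^{1+2C\delta/c}.
\]
Hence $\nu(E)=O\big((\diam_DE)^{p/(1+2C\delta/c)}\big)$, and the mass distribution principle yields $\dim_H(U,D)\geq p/(1+2C\delta/c)$. The constants $c$ and $C$ do not depend on $\delta$ or $p$, so we can let $\delta\to0$ and $p\to1/a$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For each $p>\max\{d,1/a\}$, almost surely there is a metric $D$ on $\R^d$, quasisymmetric to $T$, with $\dim_H(\R^d,D)\leq p$.
\end{prop}

Together, Propositions \ref{prop:lower} and \ref{prop:upper} prove Theorem \ref{thm:cdim}. As one zooms in on a point, the metric $D$ will shrink like the Euclidean metric through the scales at which the network looks typical, and like $T$ through the other scales.

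\paragraph{From weights to metrics.}
The idea of building quasisymmetric metrics from admissible weights goes back to Keith and Laakso \cite{kl} and Carrasco Piaggio \cite{cp}. Miller and Tian \cite{mtsphere} used it for a random space that is not doubling, with weights derived from a Euclidean embedding. We prove the version that we need. A set is \emph{$s$-separated} if its points are at $T$-distance more than $s$ from one another.

\begin{lem}\label{lem:gauge}
Let $0<\alpha\leq1/7$ and $t_n=\alpha^n$. Let $m>0$, let $\sigma_n:\R^d\to[m,1/2]$ be functions for $n\geq1$, and set $\sigma_n^-(y)=\inf_{\Gb(y,4t_n)}\sigma_n$. Assume the following for every $n\geq1$.
\begin{itemize}
\item[$(*)$] Every path in a ball $\Gb(x,t_{n-1})$ that joins $x$ to a point at distance $t_{n-1}$ contains a finite $6t_n$-separated set $Y$ with $\sum_{y\in Y}\sigma_n^-(y)\geq1$.
\end{itemize}
Then there is a metric $D$, quasisymmetric to $T$, such that $D(x,y)\leq\prod_{k=1}^n\sigma_k(x)$ whenever $n\geq1$ and $T(x,y)\leq t_n$.
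\end{lem}

\begin{proof}
For $n\leq0$, put $\sigma_n\equiv1/2$. Then $(*)$ still holds, with $Y$ the set of the two endpoints. For $n\in\mathbb Z$, let
\[
\tilde\sigma_n(x)=\sup_y\ \sigma_n^-(y)\,m^{(T(x,y)/t_n-3)_+}.
\]
Distinguishing whether $T(x,y)\leq4t_n$ or not, we see that $m\leq\tilde\sigma_n\leq\sigma_n$. We also have $\tilde\sigma_n(x)\geq\sigma_n^-(y)$ if $T(x,y)\leq3t_n$, and $\tilde\sigma_n(z)\geq m^{T(x,z)/t_n}\tilde\sigma_n(x)$ for all $x,z$. Define $(\pi_n)_{n\in\mathbb Z}$ by $\pi_0=1$ and $\pi_n=\tilde\sigma_n\pi_{n-1}$. Summing a geometric series gives
\begin{equation}\label{eq:harnack}
\pi_n(z)\geq m^{2T(x,z)/t_n}\pi_n(x).
\end{equation}
Let $D(x,y)$ be the infimum of $\sum_i\pi_{k_i}(z_i)$ over all finite families of balls $\Gb(z_i,t_{k_i})$ that cover some path from $x$ to $y$. This is a pseudometric, and $D(x,y)\leq\pi_n(x)$ if $T(x,y)\leq t_n$.

Suppose now that $T(x,y)\geq2t_n$, and let $\xi$ be a path from $x$ to $y$. For $k\geq n$, every point of $\xi$ is joined within $\xi$ to a point at distance $t_k$ from it. We may thus define random points of $\xi$ as follows. Set $y_n=x$. Given $y_k$, use $(*)$ to choose a $6t_{k+1}$-separated set $Y\subset\xi\cap\Gb(y_k,t_k)$, and pick $y_{k+1}\in Y$ with probability proportional to $\sigma_{k+1}^-$. The sequence converges to a point $y_\infty\in\xi$, with $T(y_k,y_\infty)\leq2t_k$. We claim that for all $z$ and $k$,
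\begin{equation}\label{eq:frost}
\operatorname{Prob}\left(y_\infty\in\Gb(z,t_k)\right)\leq m^{-6}\pi_k(z)/\pi_n(x).
\end{equation}
We may assume that this probability is positive. If $k\leq n$, then $T(x,z)\leq3t_k$, and the right-hand side is at least $1$ by \eqref{eq:harnack}. If $k>n$, the event forces $T(y_j,z)\leq3t_j$ for $n\leq j\leq k$. Given $y_{j-1}$, at most one possible value of $y_j$ satisfies this inequality, and it is picked with probability at most $\tilde\sigma_j(z)$. So the probability is at most $\pi_k(z)/\pi_n(z)$, and \eqref{eq:harnack} gives \eqref{eq:frost}.

Summing \eqref{eq:frost} over a cover of $\xi$ shows that $D(x,y)\geq m^6\pi_n(x)$. We deduce that
\[
m^8\pi_n(x)\leq D(x,y)\leq\pi_n(x)\qquad\text{whenever }t_{n+1}<T(x,y)\leq t_n.
\]
Since $m\leq\pi_{n+1}/\pi_n\leq1/2$ for all $n$, it follows that $D$ is a metric, and that it is quasisymmetric to $T$.
\end{proof}

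\paragraph{The weights.}
Let $q=\lceil1/a\rceil$, let $b\geq16^{1/a}$, and let $J\geq(q+6)/a$ be an integer. For $k\in\mathbb Z$, consider the length, time and speed scales
\[
r_k=b^{-k},\qquad s_k=r_k^a,\qquad v_k=r_k^{1-a}.
\]
We say that the index $k$ is \emph{good} at $x$ if both of the following conditions hold, and \emph{bad} otherwise:
\begin{itemize}
\item[(G1)] $W(x,s_k)<v_{k-q}$;
\item[(G2)] $T(y,z)<s_{k+1}$ for all $y,z\in\Bb(x,r_{k-q})$ with $|y-z|\leq r_{k+2}$.
\end{itemize}
Let $N_n(x)$ be the number of indices $k$ with $(n-1)J<k\leq nJ$ that are bad at $x$, and set
\begin{equation}\label{eq:weights}
t_n=s_{nJ},\qquad\sigma_n(x)=b^{\,q+5-J+(1-a)N_n(x)}.
\end{equation}
Note that $b^{-J}\leq\sigma_n\leq b^{q+5-aJ}\leq1/2$.

\begin{lem}\label{lem:admissible}
The weights \eqref{eq:weights} satisfy $(*)$.
\end{lem}

\begin{proof}
Put $k_0=(n-1)J$ and $k_1=nJ$, and let $\xi$ be a path as in $(*)$. For $y\in\xi$, let $k(y)$ be the smallest $k\in[k_0+1,k_1-2]$ that is good at some point of $\Gb(y,s_k/2)$. If there is none, let $k(y)=k_1-1$. Set $\rho(y)=s_{k(y)+1}\in[t_n,t_{n-1}/2]$. We will find, for each $y\in\xi$, a finite $6t_n$-separated set $Y_y\subset\xi\cap\Gb(y,\rho(y))$ with
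\begin{equation}\label{eq:local}
\sum_{z\in Y_y}\sigma_n^-(z)\geq b^{-a(k(y)-k_0)}\geq\frac{16\rho(y)}{t_{n-1}}.
\end{equation}
Let us see why this suffices. Selecting points greedily in order of decreasing $\rho$, we find finitely many $y_i\in\xi$ with $T(y_i,y_j)>4\rho(y_i)+4\rho(y_j)$ for $i\neq j$, such that the balls $\Gb(y_i,8\rho(y_i))$ cover $\xi$. Since $\xi$ is connected, $\sum_i16\rho(y_i)\geq t_{n-1}$. The union of the $Y_{y_i}$ is $6t_n$-separated, and it has total weight at least $1$.

Fix $y\in\xi$, and write $k=k(y)$ and $\rho=\rho(y)$. We have $7\rho\leq s_k/2$. By the minimality of $k$,
\begin{equation}\label{eq:earlybad}
\text{all indices $j$ with $k_0<j<k$ are bad at every point of $\Gb(y,5\rho)$.}
\end{equation}
If $k=k_1-1$, this gives $\sigma_n^-(y)\geq b^{q+3-aJ}\geq b^{-a(J-1)}$, and we take $Y_y=\{y\}$.

Otherwise, $k$ is good at some $x^*\in\Gb(y,s_k/2)$. By (G1) and \eqref{eq:basic},
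\[
\Gb(y,7\rho)\subset\Gb(x^*,s_k)\subset\Bb(x^*,r_{k-q}).
\]
Choose a subpath $\xi'\subset\Gb(y,\rho)$ of $\xi$ that joins $y$ to a point $y'$ with $T(y,y')=\rho$. By (G2), we have $|y-y'|>r_{k+2}$. Let $Y_y$ be a maximal $6t_n$-separated subset of $\xi'$, and put $w_z=W(z,6t_n)$ for $z\in Y_y$. By (G1), we have $w_z<v_{k-q}$. The balls $\Gb(z,6t_n)$ cover $\xi'$, and have Euclidean diameter at most $12t_nw_z$. As $t_nv_{k_1}=r_{k_1}$, we get
\begin{equation}\label{eq:sumw}
\sum_{z\in Y_y}\frac{w_z}{v_{k_1}}\geq\frac{r_{k+2}}{12\,r_{k_1}}=\frac{b^{\,J-(k-k_0)-2}}{12}.
\end{equation}
Fix $z\in Y_y$ and $x\in\Gb(z,4t_n)$. Let $j_0$ be the smallest integer with $v_{j_0-q}\leq w_z$, so that $j_0>k$. Every $j$ with $j_0\leq j<k_1$ violates (G1) at $x$, because $s_j\geq10t_n$ and hence $W(x,s_j)\geq w_z\geq v_{j-q}$. Together with \eqref{eq:earlybad}, this gives
\[
N_n(x)\geq(k-k_0-1)+(k_1-j_0).
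\]
By the minimality of $j_0$, we have $b^{(1-a)(k_1-j_0)}=v_{j_0}/v_{k_1}\geq b^{-q-1}w_z/v_{k_1}$. Therefore
\[
\sigma_n^-(z)\geq b^{\,3-J+(1-a)(k-k_0)}\,\frac{w_z}{v_{k_1}}.
\]
Summing over $z$, and using \eqref{eq:sumw} and $b\geq12$, we obtain \eqref{eq:local}.
\end{proof}

\paragraph{Counting bad scales.}
Let $F_K(x)$ and $S_K(x)$ be the numbers of indices $k\in[1,K]$ that violate (G1) and (G2) at $x$, respectively. To control $S_K$, we use the following form of (H), averaged over scales and proved in the Appendix.

\begin{lem}\label{lem:average}
Fix $\beta\in(0,a)$, and let
\[
Q(r)=\sup\left\{\frac{T(y,z)}{r^{a-\beta}|y-z|^\beta}:\ y,z\in\Bb(0,r),\ 0<|y-z|\leq r\right\}.
\]
There are $\theta\in(0,1)$ and $c,C>0$ such that $\EE\exp\big[c\sum_{j=0}^{n-1}Q(\theta^j)\big]\leq C^n$ for all $n\geq1$.
\end{lem}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item For all $x$, $K$ and $u>0$, we have $\EE\big[u^{F_K(x)}\big]\leq\big(1+2ub^{-(d-1)}\big)^K$.
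\item For all $\varepsilon,p>0$, there are arbitrarily large $b$ such that $\PP(S_K(x)>\varepsilon K)\leq b^{-pK}$ for all $x$ and $K$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Since $qa\geq1$, we have $r_{k-q+1}/s_k\geq v_{k-q}$. By \eqref{eq:basic}, the failure of (G1) thus implies $V^x_{r_{k-q+1}}\geq v_{k-q}$. For $k\leq l$, we have
\[
\PP\big(V^x_{r_{l-q+1}}\geq v_{k-q}\big)\leq r_{l-q+1}^{d-1}v_{k-q}^{-(\gamma-1)}=b^{-(d-1)(l-k+1)}.
\]
By \eqref{eq:multi}, the probability that (G1) fails for all $k$ in a given set $I$ is therefore at most $(2b^{-(d-1)})^{\#I}$. It remains to multiply by $u^{\#I}$ and sum over $I\subset\{1,\ldots,K\}$.

2. We may take $x=0$. Apply Lemma \ref{lem:average} with $\beta=a(q+3/2)/(q+2)$. For $y,z$ as in (G2), we have $T(y,z)\leq Q(r_{k-q})\,b^{-a/2}s_{k+1}$. Hence $S_K(0)\leq b^{-a/2}\sum_{k=1}^KQ(r_{k-q})$. Take $b=\theta^{-i}$, with $i$ an integer. By scaling, the last sum has the law of $\sum_{k=0}^{K-1}Q(\theta^{ik})$. Markov's inequality gives
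\[
\PP(S_K(0)>\varepsilon K)\leq\left(C^i\exp\big[-c\varepsilon b^{a/2}\big]\right)^K,
\]
which is at most $b^{-pK}$ if $i$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Choose $\varepsilon>0$ with $\varepsilon(d+2p)<\min\{p-d,ap-1\}$, and choose $J\geq(q+6)/a$ with $q+5\leq\varepsilon J$. Then take $b$ as in the second item of Lemma \ref{lem:count}, so large that
\[
\chi:=b^{\varepsilon(d+2p)}\left(b^{d-p}+2b^{1-ap}\right)<1.
\]
Let $D$ be the metric given by Lemmas \ref{lem:gauge} and \ref{lem:admissible}. For $K=nJ$, we have
\[
\diam_D\Gb(x,s_K)\leq Z_K(x):=2\,b^{(\varepsilon-1)K+(1-a)\min\{K,F_K(x)+S_K(x)\}}.
\]
Distinguishing whether $S_K(x)\leq\varepsilon K$ or not, we deduce from Lemma \ref{lem:count} that
\[
\EE\left[Z_K(x)^p\right]\leq2^{p+1}b^{(2\varepsilon-1)pK}\left(1+2b^{p(1-a)-(d-1)}\right)^K.
\]
Fix $R$, and cover $\Bb(0,R)$ by $O(b^{d(1+\varepsilon)K})$ Euclidean balls of radius $r_K^{1+\varepsilon}$, with centres in a deterministic set $\mathcal X_K\subset\Bb(0,R)$. Then $\sum_{x\in\mathcal X_K}Z_K(x)^p$ has expectation $O(\chi^K)$, so it tends to $0$ almost surely. By (H), the balls $\Gb(x,s_K)$, $x\in\mathcal X_K$, cover $\Bb(0,R)$ for all large $K$. Thus $\Bb(0,R)$ has zero $p$-dimensional Hausdorff measure for $D$, and we conclude by letting $R\to\infty$.
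\end{proof}

\section{Rigidity of quasiconformal maps}\label{sec:rigid}

In this section we fix two generic configurations, and argue deterministically. Objects attached to $\Pi'$ carry a prime. We may assume $d=d'$, by invariance of domain.

The main task is to show that a quasisymmetric map sends roads to roads. Such a map need not preserve geodesics, lengths or volume exponents. It does, however, approximately preserve the number of well separated points that fit in a ball, and this number turns out to measure the speed of the fastest road in the ball.

\subsection{Reading speeds from the metric}

Set
\[
\Lambda(x,t)=W(x,t)\,t^{-\kappa}.
\]
This is the ratio between the distance $tW(x,t)$ covered in time $t$ on the fastest road, and the typical distance $t^{1/a}$. By Lemma \ref{lem:sandwich}, we have $\Lambda(x,t)\geq t^{o(1)}$.

\begin{lem}\label{lem:packing}
The following holds uniformly in $x\in\Bb(0,R)$, as $t\to0$.
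\begin{enumerate}
\item The ball $\Gb(x,2t)$ contains a $t^{1+o(1)}$-separated set with at least $t^{o(1)}\Lambda(x,t)$ points.
\item Every $t^{1+o(1)}$-separated subset of $\Gb(x,t)$ has at most $t^{o(1)}\Lambda(x,t)$ points.
\end{enumerate}
\end{lem}

The proof of the second item adapts the covering argument of \cite[Lemma 3.2]{blanc} to balls with an arbitrary top speed.

\begin{proof}
1. A road of speed $W(x,t)$ meets $\Gb(x,t)$, so $\Gb(x,3t/2)$ contains a segment of length $tW(x,t)/2$. Place points $y_i$ on it with spacing $3r(t/2)$; there are at least $t^{o(1)}\Lambda(x,t)$ of them. Lemma \ref{lem:sandwich} gives points $z_i$ with $\Gb(z_i,\tau(t/2))\subset\Bb(y_i,r(t/2))\subset\Gb(x,2t)$. They are $\tau(t/2)$-separated.

2. Fix $0<\varepsilon<\min\{\kappa,1/2\}$, and put $\delta=a\varepsilon/2$ and $u_i=t^{\kappa-\varepsilon-i\delta}$. Let $j\geq0$ be the smallest integer with $u_j\geq W(x,t)$. Since $W$ is bounded, $j$ is bounded and $u_jt\to0$. By minimality, we have $t^{-j\delta}\leq\max\{1,\Lambda(x,t)\}$.

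Given a segment of length at most $u_it$, consider the $\Pi$-paths that start on it, last at most $t$, and have speed at most $u_i$. We call the set of their endpoints a \emph{piece of order $i$}. All these paths lie in a Euclidean ball $B$ of radius $\rho=2u_it\geq t^{1/a}$, centred on the segment. For $1\leq i\leq j$ and small $t$,
\[
\frac{u_{i-1}}{\rho^{1-a}}\geq\frac12t^{\delta}\left(u_it^{-\kappa}\right)^a\geq\frac12t^{-\delta}\geq\rho^{-a\delta/2}.
\]
If the segment lies in $\Bb(0,R+1)$, then by (S), at most $K$ roads of speed at least $u_{i-1}$ hit $B$. Cut their intersections with $B$, and the initial segment, into at most $5(K+1)t^{-\delta}$ segments of length at most $u_{i-1}t$. After its last visit to the union of these segments, each of our paths has speed at most $u_{i-1}$. So the piece of order $i$ is covered by $5(K+1)t^{-\delta}$ pieces of order $i-1$.

The ball $\Gb(x,t)$ lies in the piece of order $j$ built on $\{x\}$, and all the segments produced from it remain in $\Bb(0,R+1)$. Hence $\Gb(x,t)$ is covered by $O(t^{-j\delta})$ Euclidean balls of radius $2u_0t=2t^{1/a-\varepsilon}$. It is therefore covered by $O(t^{-2d\varepsilon})\max\{1,\Lambda(x,t)\}$ Euclidean balls of radius $t^{1/a+\varepsilon}$. By (H), each of these has $T$-diameter at most $t^{1+a\varepsilon/2}$, so it contains at most one point of the separated set. Since $\varepsilon$ is arbitrary, the result follows.
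\end{proof}

\subsection{Quasisymmetric maps preserve roads}

We call a compact set $E$ \emph{express} if, for every $M$ and all sufficiently small $v$, every point of $E$ is within Euclidean distance $v^M$ of $\cL_v$. Since $\Gb(x,t)\subset\Bb(x,Ct)$ for small $t$, this holds as soon as $W(x,t)\geq t^{o(1)}$ uniformly in $x\in E$.

\begin{prop}\label{prop:express}
Let $f:(U,T)\to(U',T')$ be a quasisymmetric homeomorphism between connected open sets. If $I\subset U$ is a compact segment of a road, then $f(I)$ is express.
\end{prop}

\begin{proof}
All the estimates below are uniform in $x\in I$, and we write $x'=f(x)$.

\smallskip\noindent\textsc{Comparing separated sets.} For small $s$, let $E_s=f^{-1}(\Gb{}'(x',s))$ and $t(s)=\max_{E_s}T(x,\cdot)$. The function $t(\cdot)$ is non-decreasing. By quasisymmetry, there is a constant $C$ such that
\[
\Gb(x,t(s)/C)\subset E_s\subset\Gb(x,t(s))\qquad\text{and}\qquad s^C\leq t(s)\leq s^{1/C}.
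\]
By \eqref{eq:qs} for $f$ and $f^{-1}$, a subset of $E_s$ is $t(s)^{1+o(1)}$-separated if and only if its image is $s^{1+o(1)}$-separated. Since $x$ lies on a fixed road, we have $\Lambda(x,t)=t^{-\kappa+o(1)}$.

Apply the first item of Lemma \ref{lem:packing} in $\Gb(x,t(s)/C)$, and the second in $\Gb{}'(x',s)$. This gives $\Lambda'(x',s)\geq s^{o(1)}t(s)^{-\kappa}$. Then apply the first item in $\Gb{}'(x',2s)$, and the second in $\Gb(x,t(2s))$. This gives $\Lambda'(x',s)\leq s^{o(1)}t(2s)^{-\kappa}$. As $t(2s)\geq t(s)$, we find
\[
\Lambda'(x',s)=s^{o(1)}t(s)^{-\kappa}.
\]
Hence, for some $c>0$ and all small $s$,
\begin{equation}\label{eq:nojump}
\Lambda'(x',s)\geq s^{-c}\qquad\text{and}\qquad W'(x',s/2)\geq s^{o(1)}W'(x',s).
\end{equation}

\smallskip\noindent\textsc{The speed cannot decay.} By \eqref{eq:nojump}, the top speed can only decrease by small jumps. We show that there are too few fast roads for these jumps to accumulate. Let $\rho=sW'(x',s)$, so that $s^{1/a'}\leq\rho\leq Cs$, and let $c_1=ca'/2$. We have $W'(x',s)=\rho^{1-a'}\Lambda'(x',s)^{a'}$, and therefore
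\[
s^{c_1}W'(x',s)\geq\rho^{1-a'}s^{-c_1}\geq\rho^{1-a'-c_1a'}.
\]
By (S), at most $K$ roads of speed at least $s^{c_1}W'(x',s)$ meet $\Gb{}'(x',s)\subset\Bb(x',\rho)$.

Consider the non-increasing sequence $w_i=W'(x',2^{-i}s)$, for $0\leq i\leq\lceil\log_2(1/s)\rceil$. Each term is the speed of a road that meets $\Gb{}'(x',s)$, and $w_{i+1}\geq s^{o(1)}w_i$ uniformly in $i$. If the sequence had $K$ strict decreases, then its first $K+1$ distinct values would all be at least $s^{o(1)}w_0\geq s^{c_1}w_0$, which is impossible. So it has fewer than $K$ strict decreases, and
\[
W'(x',s^2)\geq s^{o(1)}W'(x',s).
\]
The function $e(s)=\sup_{x\in I}\big(\ln W'(x',s)/\ln s\big)$ thus satisfies $e(s^2)\leq e(s)/2+o(1)$. Its upper limit at $0$ is at most $\kappa'$ by Lemma \ref{lem:sandwich}, so this upper limit is at most $0$. In other words, $W'(x',s)\geq s^{o(1)}$.
\end{proof}

In the plane, an express set need not be contained in the union of the roads: the point constructed in the proof of \cite[Proposition 4.2]{blanc} is a counterexample. The next lemma shows that such points are dead ends. By an arc we mean a homeomorphic image of $[0,1]$.

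\begin{lem}\label{lem:arc}
Let $\cA$ be an express arc. If $d\geq3$, then $\cA$ is contained in a road. If $d=2$, then every compact subset of $\cA$ that avoids its endpoints is contained in finitely many roads.
\end{lem}

\begin{proof}
All distances in this proof are Euclidean.

\smallskip\noindent\textsc{The case $d\geq3$.} Let $v$ be small. Consider the sets $\{x\in\cA:\dist(x,\ell)\leq v^{2L}\}$, as $\ell$ ranges over the roads of speed at least $v/2$. They are closed, finitely many are non-empty, and they are disjoint by (I). Those that come from roads of speed at least $v$ cover $\cA$. By connectedness, exactly one of them is non-empty; call its road $\ell(v)$. This uniqueness gives $\ell(v/2)=\ell(v)$. Iterating, we obtain $\cA\subset\ell(v)$.

\smallskip\noindent\textsc{The case $d=2$.} It suffices to show that, for small $v_0$, every $x\in\cA\setminus\cL_{v_0}$ is within distance $2v_0^{2L}$ of an endpoint of $\cA$. Let $h=\dist(x,\cL_{v_0})\in(0,v_0^{4L}]$, attained on a road $\ell_0$. Use the definition of an express set with $M=4L$ and $v^{4L}=h/2$. It gives a road $(\ell_1,v_1)$ with $\dist(x,\ell_1)\leq h/2$ and $h\leq2v_1^{4L}$. Necessarily $v_1<v_0$. By (I), the two roads cross at a point $p$, at an angle at least $v_1^L$. Therefore
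\begin{equation}\label{eq:angle}
\max\{\dist(y,\ell_0),\dist(y,\ell_1)\}\geq\tfrac14v_1^L|y-p|\qquad\text{for all }y.
\end{equation}
In particular, $|x-p|\leq8v_1^{3L}$, and $x$ belongs to the open set
\[
\Omega=\left\{y:|y-p|<v_1^{2L},\ \dist(y,\ell_1)<\dist(y,\ell_0)\right\}.
\]
We claim that $\cA\cap\partial\Omega\subset\{p\}$. Suppose that $y\neq p$ lies in $\cA\cap\partial\Omega$, and write $|y-p|=u^{2L}$, with $0<u\leq v_1$. Since $\cA$ is express, some road $\ell$ of speed at least $2u$ passes within distance $(2u)^{4L}$ of $y$. It hits $\Bb(p,u^L)$, so by (I) it is $\ell_0$ or $\ell_1$. By \eqref{eq:angle}, we have $\dist(y,\ell_0)\geq u^{3L}/4>(2u)^{4L}$. Hence $\ell=\ell_1$. But then $v_1\geq2u$ and $\dist(y,\ell_1)<\dist(y,\ell_0)$, so that $y\in\Omega$. This contradiction proves the claim.

Since $x\neq p$, one of the two subarcs that join $x$ to the endpoints of $\cA$ avoids $p$. This subarc stays in $\Omega$, which has diameter at most $2v_0^{2L}$.
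\end{proof}

We will use the local form of the fundamental theorem of projective geometry (see, e.g., \cite{shiffman}). It states that if $U$ is a connected open subset of $\R^d$, $d\geq2$, and $f:U\to\R^d$ is a continuous injection such that $f(\ell\cap U)$ lies in a line for every line $\ell$, then $f$ is the restriction of a projective transformation.

\begin{prop}\label{prop:qsproj}
Let $U$ be an open Euclidean ball, and let $f:(U,T)\to(U',T')$ be a quasisymmetric homeomorphism onto an open set. Then $f$ is the restriction of a projective transformation, which maps every road that meets $U$ to a road.
\end{prop}

\begin{proof}
We first show that $f(\ell\cap U)$ lies in a road, for each road $\ell$. If $d\geq3$, this follows from Proposition \ref{prop:express} and Lemma \ref{lem:arc}.

If $d=2$, the same results show that $f$ and $f^{-1}$ map compact road segments into finite unions of roads. Near any of its points, such a union consists of finitely many half-lines issued from that point. Thus $f$ and $f^{-1}$ map a short enough initial segment of any half-road to an initial segment of a half-road.

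Let $p\in\ell\cap U$, and let $I$ be a short segment of $\ell$ centred at $p$, so that $f(I)$ consists of two segments issued from $f(p)$. Suppose that they are not aligned. Then two roads cross at $f(p)$, and $f(I)$ uses two adjacent arms of this crossing. The map $f^{-1}$ sends the beginnings of the four arms to the beginnings of four distinct half-roads issued from $p$. By (I), at most two roads pass through $p$. So the two unused arms correspond to the two halves of a second road through $p$, which lie on opposite sides of $\ell$. On the other hand, the unused arms are adjacent, so they can be joined by a segment that avoids $f(I)$ and is arbitrarily close to $f(p)$. The preimage of this segment is close to $p$, and joins the two sides of $\ell$ without meeting $I$. This is absurd. Hence $f(\ell\cap U)$ lies locally in a road, and by connectedness it lies in a single road.

Three aligned points of $U$ can be approximated by three points of a road, by (B). By continuity, their images are aligned. The theorem recalled above completes the proof.
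\end{proof}

\subsection{From finite dilatation to the main results}

Let $f:U\to U'$ be as in Theorem \ref{thm:proj}. For $n\geq1$, let $G_n$ be the set of $x\in U$ such that
\begin{equation}\label{eq:weak}
T'(f(x),f(y))\leq n\,T'(f(x),f(z))\qquad\text{for all $y,z\in U$ with $T(x,y)<T(x,z)<1/n$.}
\end{equation}
These sets are relatively closed, and they cover $U$ because $H_f$ is finite. Moving $y$ slightly along a geodesic towards $x$ shows that \eqref{eq:weak} also holds when $T(x,y)=T(x,z)<1/n$. The next lemma combines Baire's theorem with a local version of the known fact that weakly quasisymmetric maps between geodesic spaces are quasisymmetric (see \cite{vaisala}).

\begin{lem}\label{lem:baire}
Every non-empty open subset of $U$ contains an open Euclidean ball on which $f$ is quasisymmetric.
\end{lem}

\begin{proof}
By Baire's theorem, the subset contains an open ball $U_0$ that lies in some $G_n$ and has $T$-diameter less than $1/n$. Choose an open ball $U_1\subset U_0$ so small that $T$-geodesics between points of $U_1$ stay in $U_0$, and $T'$-geodesics between points of $f(U_1)$ stay in $f(U_0)$. Let $x,y,z\in U_1$ be distinct, let $u=T(x,y)/T(x,z)$, and let $u'$ be the corresponding ratio for their images.

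Cut a geodesic from $x$ to $y$ into $\lceil u\rceil$ equal steps. By \eqref{eq:weak}, the image of the first step has size at most $nT'(f(x),f(z))$, and the image of each further step is at most $n$ times larger than that of the previous one. Thus $u'\leq\lceil u\rceil n^{\lceil u\rceil}$.

Next, cut a geodesic from $f(x)$ to $f(z)$ into $k=\lfloor2n/u'\rfloor+1$ equal steps, at points $f(z_0),\ldots,f(z_k)$. Each step is shorter than $T'(f(x),f(y))/(2n)$, while one of $f(x)$ and $f(y)$ is at distance at least $T'(f(x),f(y))/2$ from $f(z_i)$. By \eqref{eq:weak} at $z_i$, we get
\[
T(z_i,z_{i+1})<\max\{T(z_i,x),T(z_i,y)\}\leq T(x,z_i)+T(x,y).
\]
By induction, $T(x,z)\leq2^kT(x,y)$. Hence $u'\leq2n/(\log_2(1/u)-1)$ if $u<1/2$. The two bounds on $u'$ prove quasisymmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
\textsc{The map is projective.} Let $U_1,U_2\subset U$ be open balls on which $f$ is quasisymmetric, and let $g_1,g_2$ be the projective transformations given by Proposition \ref{prop:qsproj}. The lines that meet both balls form a non-empty open set. For each road $\ell$ in this set, $g_2g_1^{-1}$ maps the road $g_1(\ell)$ of $\Pi'$ to the road $g_2(\ell)$ of $\Pi'$. By (B) and (P), we have $g_1=g_2$. By Lemma \ref{lem:baire}, $f$ thus agrees with a single projective transformation $g$ on a dense subset of $U$, and hence on $U$. In particular, $f$ is a Euclidean diffeomorphism.

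\smallskip\noindent\textsc{All the roads are matched.} Let $\ell$ be any line that meets $U$. By Baire's theorem, $\ell\cap U$ contains a non-trivial compact segment $I$ that lies in some $G_n$. For $x\in I$ and small $t$, let $t'$ be the maximum of $T'(f(x),f(\cdot))$ on $\Gb(x,t)$. By \eqref{eq:weak}, the image of the sphere $\{T(x,\cdot)=t\}$ is at distance at least $t'/n$ from $f(x)$. Since balls are connected,
\[
\Gb{}'\big(f(x),t'/(2n)\big)\subset f\big(\Gb(x,t)\big)\subset\Gb{}'(f(x),t').
\]
Compare the largest Euclidean balls contained in these sets. By Lemma \ref{lem:sandwich}, we get $t'=t^{a'/a+o(1)}$, uniformly in $x\in I$. Now compare their Euclidean diameters. By \eqref{eq:basic}, there is $c>0$ such that
\begin{equation}\label{eq:outer}
t'\,W'(f(x),t')\geq ct\quad\text{if $\ell$ is a road,}\qquad t\,W(x,t)\geq ct'\quad\text{if $g(\ell)$ is a road.}
\end{equation}
If $\ell$ is a road that meets $U_1$, then both inequalities apply. Since $W$ and $W'$ are bounded, $t'/t$ is bounded away from $0$ and $\infty$. Hence $a=a'$, that is, $\gamma=\gamma'$.

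For an arbitrary line $\ell$, we now know that $t'=t^{1+o(1)}$. By \eqref{eq:outer}, if $\ell$ is a road then $f(I)$ is express, and if $g(\ell)$ is a road then $I$ is express. By Lemma \ref{lem:arc}, a line that contains a non-trivial express segment is a road. This proves the first two items.

\smallskip\noindent\textsc{Speeds.} Let $(\ell,v)$ be a road that meets $U$, let $e$ be its unit direction, and let $v'$ be the speed of $g(\ell)$. For almost every $x\in\ell\cap U$, no other road passes through $x$ or $f(x)$, and (V) holds at both points. Fix such an $x$. Near these two points, $\ell$ and $g(\ell)$ are the fastest roads. So the points $y\in\ell$ with $T(x,y)=t$ satisfy, as $t\to0$,
\[
T'(f(x),f(y))\sim\omega t,\qquad\text{where }\omega=|\mathrm{D}f(x)e|\,\frac v{v'}.
\]
By the definition of $H_f$, for each $H>H_f(x)$ and all small $t$,
\[
\Gb{}'(f(x),\omega t/H)\subset f\big(\Gb(x,t)\big)\subset\Gb{}'(f(x),H\omega t).
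\]
Take Lebesgue measures along $t=t_n^*$. By (V), the number $|\det\mathrm{D}f(x)|\,v$ lies between $v'(\omega/H)^{s_*}$ and $v'(H\omega)^{s_*}$. Letting $H\to H_f(x)$, we obtain
\begin{equation}\label{eq:speed}
H_f(x)^{-s_*}\leq\frac{|\det\mathrm{D}f(x)|}{|\mathrm{D}f(x)e|\;\omega^{s_*-1}}\leq H_f(x)^{s_*}.
\end{equation}
A road that meets a compact subset of $U$ contains such a point $x$ in a fixed compact neighbourhood of this subset. Since $s_*>1$, \eqref{eq:speed} shows that (a) implies (b).

Under (b), the maps $f$ and $f^{-1}$ exchange $\Pi$-paths and $\Pi'$-paths in compact sets, up to a bounded linear change of time. Geodesics between nearby points stay nearby, so (c) follows. Finally, (c) clearly implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
If $f$ is an isometry, then $H_f=1$ and $\omega=1$. By \eqref{eq:speed}, we have $|\mathrm{D}f(x)e|=|\det\mathrm{D}f(x)|$ for a set of pairs $(x,e)$ that is dense by (B), hence for all $x\in U$ and all unit vectors $e$. All the singular values of $\mathrm{D}f(x)$ are thus equal to a number $k>0$ with $k=k^d$, so $k=1$. The projective transformation $g$ is therefore a Euclidean isometry, and $\omega=1$ gives $v'=v$. This proves the first item. The second follows from Theorem \ref{thm:proj} and (P), and the third from Theorem \ref{thm:proj} and Lemma \ref{lem:generic}.
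\end{proof}

\begin{rem}\label{rem:sharp}
Let $g$ be any projective transformation. It induces a diffeomorphism between open subsets of $\LL_d$ of full measure, and the image of $\mu_d$ has a positive continuous density $\varphi$ with respect to $\mu_d$. By the mapping theorem, the process
\[
\Pi'=\left\{\left(g(\ell),\ \varphi(g(\ell))^{-1/(\gamma-1)}v\right):(\ell,v)\in\Pi\right\}
\]
has the same law as $\Pi$. The lines that meet a compact set form a compact set, so condition (b) of Theorem \ref{thm:proj} holds on the set where $g$ is finite. As in the proof above, $g$ is locally bi-Lipschitz from $T$ to $T'$ on this set.
\end{rem}

\section{Discussion}\label{sec:disc}

We end with three questions raised by these results.

\paragraph{Attainment.}
The distortion of the metrics built in Section \ref{sec:cdim} is not controlled as $p$ approaches the conformal dimension. \textsc{Question:} is the infimum in Theorem \ref{thm:cdim} ever attained? We expect that it is not.

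\paragraph{Embeddings.}
The proof of Proposition \ref{prop:express} compares separated sets in both directions, and so it uses the fact that the image of $f$ is open. \textsc{Question:} for $d<d'$, can the space with parameters $(d,\gamma)$ be embedded quasisymmetrically in one with parameters $(d',\gamma')$?

\paragraph{Quantitative reconstruction.}
\textsc{Question:} given only the travel times between $n$ uniform points of the unit ball, with what precision can their positions be recovered, up to a Euclidean isometry?

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
Cover $\Bb(0,R)$ by $O(r^{-d})$ balls of radius $r\leq1$, and double their radii. A union bound shows that the probability that some ball $\Bb(x,r)$ with $|x|\leq R$ is hit by $k$ roads of speed at least $v$ is at most
\[
C(k,R)\,r^{-d}\left(r^{d-1}v^{-(\gamma-1)}\right)^k.
\]
For $v$ of order $r^{1-a-\varepsilon}$, this is $O(r^{k\varepsilon(\gamma-1)-d})$, and the exponent is positive for large $k$. For $r$ of order $v^L$, it is $O(v^{L(k(d-1)-d)-k(\gamma-1)})$. As $L=3\gamma$, this exponent is positive if $k=2$ and $d\geq3$, and also if $k=3$ and $d=2$. In the plane, the expected number of pairs of roads of speed at least $v$ that hit $\Bb(0,R)$ and form an angle at most $(2v)^L$ is $O(v^{L-2(\gamma-1)})$. The Borel--Cantelli lemma along dyadic sequences, together with monotonicity between consecutive terms, gives (S) and (I).

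The projective group has dimension $d(d+2)$, and $\LL_d$ has dimension $2d-2$. Fix $k$ with $k(2d-2)>d(d+2)$. The set $\mathcal N\subset\LL_d^{2k}$ of the tuples $(\ell_1,\ldots,\ell_k,g(\ell_1),\ldots,g(\ell_k))$, with $g$ projective, is a smooth image of a manifold of smaller dimension. It is thus negligible for $\mu_d^{\otimes2k}$. By the multivariate Mecke formula \cite[Theorem 4.4]{lp}, almost surely $\mathcal N$ contains no tuple of $2k$ distinct roads of $\Pi$. Likewise, it contains no tuple made of $k$ distinct roads of $\Pi$ followed by $k$ distinct roads of $\Pi'$, which proves the second assertion.

Finally, let $g$ be as in (P), with an open set $O\subset\LL_d$, and suppose that $g$ is not the identity. Every point on a line of $O$ is the intersection of two lines of $O$, and these points form an open set. So $g$ cannot fix all the lines of $O$, and some non-empty open subset of $O$ is disjoint from its image. Choosing in this subset $k$ roads that are mapped to roads gives a tuple of $2k$ distinct roads in $\mathcal N$, a contradiction.
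\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
We use the recursive construction of paths of Kendall \cite{kendall} and Kahn \cite{kahn}, after a thinning that makes the scales independent. Fix $\theta\in(0,1/4]$ with $2\theta^\beta<1$, and put $u_l=\theta^{l(1-a)}$ for $l\geq0$. Independently, give each road at most one colour: a road of speed $v$ receives colour $l$ with probability
\[
\left(1-\theta^{(1-a)(\gamma-2)}\right)(v/u_l)^{\gamma-2}\,\mathbf 1(v\leq u_l).
\]
Since $\gamma>2$, these numbers add up to at most $1$. The roads of different colours form independent Poisson processes.

Let $\mathcal Z_l$ be a maximal subset of $\R^d$ whose points are at Euclidean distance at least $\theta^{l+1}/2$ from one another. Let $w,w'\in\mathcal Z_l$, possibly equal, satisfy $|w-w'|\leq2\theta^l$. Consider the fastest road of colour $l$ that hits both balls of radius $\theta^{l+1}/2$ around $w$ and $w'$, and write its speed as $u_l/X_l(w,w')$. The lines that hit both balls have measure at least $c\theta^{l(d-1)}=cu_l^{\gamma-1}$, by scaling (see also \cite[Lemma 1.1]{blanc}). Hence, for $s\geq1$,
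\[
\PP\left(X_l(w,w')>s\right)\leq\exp\left[-c'u_l^{\gamma-1}\int_{u_l/s}^{u_l}\left(\frac v{u_l}\right)^{\gamma-2}\frac{\mathrm dv}{v^\gamma}\right]=e^{-c'(s-1)}.
\]
For $0\leq j\leq l$, let $X_{j,l}$ be the maximum of $X_l(w,w')$ over such pairs in $\Bb(0,3\theta^j)$. It depends only on the roads of colour $l$. There are $O(\theta^{-d(l-j)})$ pairs, so for some constants $c_1,C_1>0$,
\begin{equation}\label{eq:expmom}
\EE\left[e^{c_1X_{j,l}}\right]\leq C_1\theta^{-d(l-j)}.
\end{equation}

Let $y,z\in\Bb(0,\theta^j)$ satisfy $\theta^{m+1}<|y-z|\leq\theta^m$, with $m\geq j$. Some road of speed at least $u_m/X_{j,m}$ passes within distance $\theta^{m+1}$ of both points. It joins their orthogonal projections in time at most $\theta^{am}X_{j,m}$. This leaves two gaps of length at most $\theta^{m+1}$, to which we apply the same procedure with colour $m+1$, and so on. All the points involved stay in $\Bb(0,2\theta^j)$. After $i$ rounds, the remaining gaps cost $O(2^i\theta^{\beta i})$ by (H), which tends to $0$. Setting $\zeta=\theta^{a-\beta}<1$ and using $2\theta^\beta<1$, we get
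\[
T(y,z)\leq\sum_{l\geq m}2^{l-m}\theta^{al}X_{j,l}\leq\theta^{\beta m}\,\theta^{(a-\beta)j}\sum_{l\geq j}\zeta^{l-j}X_{j,l}.
\]
With $p_i=(1-\zeta)\zeta^i$ and $c=c_1\theta(1-\zeta)$, this gives $cQ(\theta^j)\leq c_1\sum_{l\geq j}p_{l-j}X_{j,l}$. We now use the independence of the colours. For each $l$, we also use H\"older's inequality with the weights $(p_{l-j})_j$, whose sum is at most $1$. By \eqref{eq:expmom},
\[
\EE\exp\Bigg[c\sum_{j=0}^{n-1}Q(\theta^j)\Bigg]\leq\prod_{j=0}^{n-1}\prod_{l\geq j}\EE\left[e^{c_1X_{j,l}}\right]^{p_{l-j}}\leq\Bigg(\prod_{i\geq0}\left(C_1\theta^{-di}\right)^{p_i}\Bigg)^n.
\]
The last product converges, since $\sum_iip_i<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aldous} D. Aldous. Scale-invariant random spatial networks. \emph{Electron. J. Probab.} 19 (2014), no. 15.

\bibitem{bgh} M. Bhatia, E. Gwynne and B. Harper. Dimension lower bounds in random geometry via Lipschitz functions. arXiv:2606.10496.

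\bibitem{bhl} I. Binder, H. Hakobyan and W.-B. Li. Conformal dimension of the Brownian graph. \emph{Duke Math. J.}; arXiv:2309.02350.

\bibitem{bt} C. J. Bishop and J. T. Tyson. Locally minimal sets for conformal dimension. \emph{Ann. Acad. Sci. Fenn. Math.} 26 (2001), 361--373.

\bibitem{blanc} G. Blanc. Fractal properties of Aldous--Kendall random metric. arXiv:2207.03349.

\bibitem{bck} G. Blanc, N. Curien and J. Kahn. Geodesics in planar Poisson roads random metric. arXiv:2407.07887.

\bibitem{cp} M. Carrasco Piaggio. On the conformal gauge of a compact metric space. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 495--548.

\bibitem{heinonen} J. Heinonen. \emph{Lectures on Analysis on Metric Spaces.} Springer, 2001.

\bibitem{hw} W. Hurewicz and H. Wallman. \emph{Dimension Theory.} Princeton University Press, 1941.

\bibitem{kahn} J. Kahn. Improper Poisson line process as SIRSN in any dimension. \emph{Ann. Probab.} 44 (2016), 2694--2725.

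\bibitem{kl} S. Keith and T. Laakso. Conformal Assouad dimension and modulus. \emph{Geom. Funct. Anal.} 14 (2004), 1278--1321.

\bibitem{kendall} W. S. Kendall. From random lines to metric spaces. \emph{Ann. Probab.} 45 (2017), 469--517.

\bibitem{lp} G. Last and M. Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press, 2018.

\bibitem{ms} J. Miller and S. Sheffield. Liouville quantum gravity and the Brownian map III: the conformal structure is determined. \emph{Probab. Theory Related Fields} 179 (2021), 1183--1211.

\bibitem{mtsphere} J. Miller and Y. Tian. The conformal dimension of the Brownian sphere is two. arXiv:2603.24473.

\bibitem{mttree} J. Miller and Y. Tian. The conformal dimension of the Brownian tree is one. arXiv:2604.25769.

\bibitem{mtrigid} J. Miller and Y. Tian. Quasisymmetric rigidity of the Brownian sphere. arXiv:2606.10973.

\bibitem{pansu} P. Pansu. Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14 (1989), 177--212.

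\bibitem{rs} E. Rossi and V. Suomala. Fractal percolation and quasisymmetric mappings. arXiv:1905.11080.

\bibitem{shiffman} B. Shiffman. Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball. \emph{Enseign. Math.} 41 (1995), 201--215.

\bibitem{vaisala} J. V\"ais\"al\"a. The free quasiworld. Freely quasiconformal and related maps in Banach spaces. \emph{Banach Center Publ.} 48 (1999), 55--118.

\end{thebibliography}

\end{document}
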